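\documentclass[11pt]{amsart}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Generic MCF via the maximum principle]{Generic perturbations of mean curvature flows with closed singularities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the dynamics of mean curvature flow near a closed shrinker that is not a sphere. Sun and Xue proved that if a rescaled flow converges to such a shrinker, then an open dense set of initial perturbations brings the entropy below that of the shrinker. We give a short proof of their theorem in all dimensions. Outside a hyperplane of initial data, the linearized flow eventually has a sign, so the perturbed flow becomes disjoint from the original one. A rigidity argument of Chodosh, Choi, Mantoulidis and Schulze, applied to smooth graphs, then gives a definite loss of entropy. The proof uses no Harnack inequality, spectral theory or weak flows.
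\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow (MCF) moves a hypersurface $\mathbf M_t\subset\R^{n+1}$ with velocity $-H\bn$, where $\bn$ is the outer unit normal and $H=\operatorname{div}\bn$. All hypersurfaces below are closed and embedded. To examine a singularity at the space-time origin, one passes to $M_t=e^{t/2}\mathbf M_{-e^{-t}}$, which solves the rescaled mean curvature flow (RMCF)
\[
\partial_t x=\phi\,\bn,\qquad \phi:=\tfrac12\langle x,\bn\rangle-H.
\]
The static solutions, those with $\phi=0$, are called shrinkers. Huisken \cite{Hui90} showed that the RMCF decreases the Gaussian area $\cF$, and Colding and Minicozzi \cite{CM12} built from it the entropy $\lambda$:
\[
\cF(M)=\int_M e^{-\frac{|x|^2}{4}}d\mu,\qquad
\lambda(M)=\sup_{y\in\R^{n+1},\,r>0}\cF\big(r^{-1}(M-y)\big).
\]
They proved that the sphere is the only closed shrinker whose entropy cannot be lowered by a small perturbation. In \cite{CM19} they studied the RMCF near a closed shrinker as a dynamical system.

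\subsection{Avoiding nonspherical closed shrinkers}

Entropy does not increase along the flow. Hence a flow whose entropy has fallen below $\lambda(\Sigma)$ cannot later form a singularity modeled on $\Sigma$. The global genericity theorem of Sun and Xue \cite[Theorem 1.1]{SX} says that a generic perturbation of the initial hypersurface achieves this.

Fix $\al\in(0,1)$. The \emph{graph} of a function $u$ over $M$ is $\{x+u(x)\bn(x)\mid x\in M\}$. We say that $M_t\to\Sigma$ smoothly if, for large $t$, $M_t$ is the graph over $\Sigma$ of a function $f(t)$ that tends to $0$ in every $C^k(\Sigma)$.

\begin{Thm}\label{ThmMain}
Let $\Sigma$ be a closed shrinker other than the sphere, and let $\{M_t\}_{t\in[0,\infty)}$ be a smooth RMCF converging smoothly to $\Sigma$. The unit sphere of $C^{2,\al}(M_0)$ contains an open dense set $\cS$ with the following property. For each $v_0\in\cS$ there is $\eps_0>0$ such that, whenever $0<\eps<\eps_0$, the RMCF $\widetilde M_t$ starting from the graph of $\eps v_0$ over $M_0$ is smooth up to a time $T>0$ at which
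\[
\lambda(\widetilde M_T)\le\lambda(\Sigma)-\eta .
\]
Here $\eta>0$ depends only on $\Sigma$. One can take $\cS$ to be the complement, in the unit sphere, of a closed hyperplane through the origin.
\end{Thm}

The statement in \cite{SX} has the conclusion $\lambda(\widetilde M_T)<\lambda(\Sigma)$, and the last two sentences are small refinements of it. That paper also constructs local invariant manifolds at $\Sigma$. This is a separate result, which we neither use nor reprove.

The proof in \cite{SX} steers the perturbation toward the first eigenfunction of the linearized operator on $\Sigma$. It develops Li--Yau and Harnack estimates along the flow, and then preserves a cone around that eigenfunction by means of maximal regularity theory. It ends with the entropy instability theorem of \cite{CM12}. None of these steps is needed here.

Perturbations to one side of $M_0$ were treated earlier by Chodosh, Choi, Mantoulidis and Schulze. They first classified ancient one-sided flows \cite{CCMSa}, and then replaced the classification by a density drop argument; see \cite[Propositions 2.2 and 2.3]{CCMSb} and \cite[Proposition 4.1]{CCMSc}. Those density drop results concern Brakke flows, either under low entropy hypotheses or in $\R^3$, and they also cover noncompact shrinkers.

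\subsection{Ideas of the proof}

We keep track of only one piece of information about the perturbation, its sign. The proof has two parts.

The first part is local (Proposition \ref{PropDrop}). The distance between two disjoint RMCFs grows at least like $e^{t/2}$, so a flow disjoint from $M_t$ must leave a fixed $C^2$ neighborhood of $\Sigma$. Suppose it had lost almost no entropy at the exit time. In the limit we would find a space-time translate of the shrinking $\Sigma$ lying on one side of it, and this forces $H\ge0$. This rigidity mechanism is due to \cite{CCMSb}, and Steps 2--4 of our proof adapt it. We stop at the exit time, as in \cite[Section 4]{SX}, and apply the mechanism to a center and scale that nearly attain the entropy there. All limits are then smooth graphs. No geometric measure theory is required, and there is no restriction on entropy or dimension.

The second part is global and linear (Proposition \ref{PropSign}). As in \cite{SX}, we use the variational equation
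\begin{equation}\label{EqVar}
\partial_t v=L_{M_t}v,\qquad
L_{M_t}=\Delta_{M_t}-\tfrac12\langle x,\nabla_{M_t}\,\cdot\,\rangle+|A|^2+\tfrac12 ,
\end{equation}
where $\partial_t$ follows the normal motion of $M_t$ and $A$ is the second fundamental form. We show that the quotient of any solution by a fixed positive solution tends to a constant. When the constant is nonzero, the perturbed flow is disjoint from $M_t$ at a late time, and the first part applies. This convergence is a weak form of exponential separation for linear parabolic equations \cite{PT93,HPS07}, and it takes the place of \cite[Theorem 3.11]{SX}. We prove it directly from the strong maximum principle.

\subsection{Organization of the paper}

Section \ref{SLocal} lists the classical facts we use and proves the local statement. Section \ref{SGlobal} treats the variational equation and proves Theorem \ref{ThmMain}. Appendix \ref{SApp} verifies two routine lemmas about graphical flows.

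\section{The flow near a closed shrinker}\label{SLocal}

\subsection{The setup}

We use linear parabolic Schauder theory and the maximum principle \cite{Lie96}. The strong maximum principle is used in this form: a nonnegative solution of a linear uniformly parabolic equation with bounded coefficients on $\Sigma\times[t_0,t_1]$, with $\Sigma$ closed and connected, vanishes identically if it has a zero at time $t_1$. We also use three classical facts about MCF, stated here for the rescaled flow.

\smallskip
\noindent\textbf{(A) Avoidance} \cite[Section 2.2]{Man11}. If $M_t$ and $N_t$ are RMCFs, then $e^{-t/2}\dist(M_t,N_t)$ is nondecreasing. Applied to static flows, this shows that any two closed shrinkers intersect. In particular every closed shrinker is connected.

\smallskip
\noindent\textbf{(B) Monotonicity} \cite{Hui90}. Let $N_t$ be an RMCF, $y\in\R^{n+1}$ and $a\in\R$. For times with $1+ae^t>0$, put
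\[
N_t^{y,a}=\frac{N_t-e^{t/2}y}{\sqrt{1+ae^t}} .
\]
Then $\cF(N_t^{y,a})$ is nonincreasing in $t$. If it is constant on an interval, then $N_t^{y,a}$ equals one fixed shrinker throughout that interval. Indeed, $N_t^{y,a}$ is the underlying MCF rescaled about the space-time point $(y,a)$. It is therefore an RMCF in the time $\tau=-\log(a+e^{-t})$, and $\frac{d}{d\tau}\cF=-\int\phi^2e^{-|x|^2/4}d\mu$.

\smallskip
\noindent\textbf{(C) Mean convex shrinkers.} A closed embedded shrinker with $H\ge0$ is a round sphere. This is \cite[Theorem 4.1]{Hui90} for $n\ge2$ and follows from \cite{AL86} for $n=1$.

\smallskip
The next two lemmas are standard consequences of Schauder theory. Their proofs are in Appendix \ref{SApp}.

\begin{Lm}\label{LmDep}
Let $\{M_t\}_{t\in[0,T]}$ be a smooth RMCF. For small $u_0\in C^{2,\al}(M_0)$, the RMCF starting from the graph of $u_0$ exists on $[0,T]$, is smooth for $t>0$, and is the graph of a function $u(t)$ over $M_t$. Let $v$ solve \eqref{EqVar} with $v(0)=u_0$. As $\|u_0\|_{C^{2,\al}}\to0$, we have
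\[
\sup_{[0,T]}\|u(t)\|_{C^{2,\al}}\to0,\qquad
\sup_{[0,T]}\|u(t)-v(t)\|_{C^{2,\al}}=o\big(\|u_0\|_{C^{2,\al}}\big),
\]
and $u(T)\to0$ smoothly.
\end{Lm}

\begin{Lm}\label{LmReg}
Each closed shrinker $\Sigma$ has a number $\dt>0$, smaller than the radius of a tubular neighborhood, with the following property. Suppose that the graphs of $u(t)$ over $\Sigma$ form an RMCF for $0\le t<T<\infty$, and that $\|u(t)\|_{C^2}\le\dt$. Then the flow continues smoothly as a graph beyond time $T$. For $1\le t\le T$, each space-time derivative of $u$ is bounded by a constant depending only on $\Sigma$ and the order of the derivative.
\end{Lm}

\subsection{Loss of entropy in a neighborhood of the shrinker}

\begin{Prop}\label{PropDrop}
For every closed shrinker $\Sigma$ other than the sphere there is $\eta\in(0,\dt)$ such that the following holds. Let $\{M_t\}_{t\ge0}$ be an RMCF given by the graphs over $\Sigma$ of a smooth function $f$ with $|f|\le\eta$. Let $N_0$ be the graph over $\Sigma$ of a smooth function of $C^{2,\al}$ norm at most $\eta$, and assume $N_0\cap M_0=\emptyset$. Then the RMCF $N_t$ starting from $N_0$ is smooth up to a time $T>0$ at which $\lambda(N_T)\le\cF(\Sigma)-\eta$.
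\end{Prop}

\begin{proof}
Suppose that the statement fails for $\eta=1/i$, for all large $i$. Let $M^i_t$ and $N^i_t$ be counterexamples, with graph functions $f_i$ and $u_i$. We pass to subsequences freely.

\smallskip
\noindent\textbf{Step 1, the exit time.}
Let $[0,T_i)$ be the maximal interval on which $N^i_t$ is a graph over $\Sigma$ with $\|u_i(t)\|_{C^2}<\dt$. Lemma \ref{LmDep}, applied to the static flow $\Sigma$, gives $T_i\to\infty$. On $[0,T_i)$, fact (A) gives
\[
0<e^{t/2}\dist(M^i_0,N^i_0)\le\dist(M^i_t,N^i_t)\le2\dt ,
\]
so each $T_i$ is finite. By Lemma \ref{LmReg} the flow $N^i_t$ is smooth through time $T_i$, and maximality gives $\|u_i(T_i)\|_{C^2}=\dt$.

By the same lemma, $u_i(T_i+t)$ converges smoothly on compact subsets of $\Sigma\times(-\infty,0]$ to a function $u$ with all derivatives bounded. The graphs of $u(t)$ form an ancient RMCF, which we now denote by $N_t$. It satisfies
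\begin{equation}\label{EqLimit}
\|u(0)\|_{C^2}=\dt,\qquad \cF(N_t)\le\cF(\Sigma),\qquad \sigma u\ge0\ \text{ for some }\sigma\in\{\pm1\}.
\end{equation}
The second property holds because $\cF(N^i_{T_i+t})\le\cF(N^i_0)\to\cF(\Sigma)$. For the third, $u_i-f_i$ has no zero on the connected set $\Sigma\times[0,T_i]$. It therefore has a sign, which we may take to be independent of $i$, and $f_i\to0$ uniformly.

\smallskip
\noindent\textbf{Step 2, the limit is self-similar.}
Since $N^i_t$ is a counterexample, there are $y_i\in\R^{n+1}$ and $r_i>0$ with
\begin{equation}\label{EqAlmost}
\cF\big(r_i^{-1}(N^i_{T_i}-y_i)\big)>\cF(\Sigma)-1/i .
\end{equation}
The hypersurfaces $N^i_{T_i}$ have bounded area and lie in a fixed ball. With $d_i=\dist(y_i,N^i_{T_i})$, the left side of \eqref{EqAlmost} is at most
\[
Cr_i^{-n}e^{-d_i^2/4r_i^2}\le C'\max\{r_i,d_i\}^{-n}.
\]
Thus $r_i$ and $y_i$ are bounded, and we may assume that $y_i\to y$ and $a_i:=r_i^2-1\to a\ge-1$.

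Apply (B), with parameters $(y_i,a_i)$, to the flow $t\mapsto N^i_{T_i+t}$. At $t=0$ the monotone quantity is the left side of \eqref{EqAlmost}, so it exceeds $\cF(\Sigma)-1/i$ at all earlier times. For fixed $t<0$ we have $1+ae^t>0$, and letting $i\to\infty$ yields
\[
\cF(N_t^{y,a})\ge\cF(\Sigma)\qquad\text{for all }t<0 .
\]
The $N_t$ also have bounded area and lie in a fixed ball, so $\cF(N_t^{y,a})-\cF(N_t)\to0$ as $t\to-\infty$. By \eqref{EqLimit}, the limit of $\cF(N_t^{y,a})$ at $-\infty$ is at most $\cF(\Sigma)$. Since this function is nonincreasing, it is constant. By (B) there is a shrinker $\Gamma$ with
\begin{equation}\label{EqSelfSim}
N_t=e^{t/2}y+\sqrt{1+ae^t}\;\Gamma\qquad\text{for all }t<0 .
\end{equation}

\smallskip
\noindent\textbf{Step 3, $\Gamma=\Sigma$.}
Letting $t\to-\infty$ in \eqref{EqSelfSim} shows that $\Gamma$ is the graph over $\Sigma$ of a smooth function $g$ with $\sigma g\ge0$. The shrinkers $\Gamma$ and $\Sigma$ intersect by (A), so $g$ has a zero. Both $g$ and $0$ are static solutions of the graphical RMCF equation \eqref{EqGraph}, so their difference solves a linear equation. The strong maximum principle gives $g\equiv0$.

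\smallskip
\noindent\textbf{Step 4, $\Sigma$ is mean convex.}
Let $\rho$ be the signed distance to $\Sigma$, with $\nabla\rho=\bn$ on $\Sigma$. Put $s=e^{t/2}$. By \eqref{EqLimit}, \eqref{EqSelfSim} and Step 3,
\[
\sigma\rho\big(sy+\sqrt{1+as^2}\,x\big)\ge0\qquad\text{for all }x\in\Sigma,\ 0<s<1 .
\]
Dividing by $s$ and letting $s\to0$ gives $\sigma\langle y,\bn\rangle\ge0$ on $\Sigma$. The outer normal of a closed hypersurface takes every unit value, so $y=0$. Then $a\neq0$, since otherwise $u\equiv0$, contrary to \eqref{EqLimit}. Dividing now by $s^2$ and letting $s\to0$ gives
\[
0\le\tfrac12\sigma a\langle x,\bn\rangle=\sigma aH\qquad\text{on }\Sigma .
\]
At a point of $\Sigma$ farthest from the origin, $H=|x|/2>0$. Hence $\sigma a>0$ and $H\ge0$ everywhere. By (C), $\Sigma$ is a sphere, which is a contradiction.
\end{proof}

\section{Generic initial perturbations}\label{SGlobal}

In this section $M_t$ and $\Sigma$ are as in Theorem \ref{ThmMain}.

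\subsection{The sign of solutions to the variational equation}

Let $w$ solve \eqref{EqVar} with $w(0)\equiv1$. Since $e^{t/2}$ is a subsolution, $w\ge e^{t/2}$.

\begin{Prop}\label{PropSign}
Let $v$ solve \eqref{EqVar} with $v(0)=v_0\in C^{2,\al}(M_0)$. As $t\to\infty$, the quotient $v/w$ converges uniformly to a constant $\ell(v_0)$. The functional $\ell$ is linear, and $\min v_0\le\ell(v_0)\le\max v_0$.
\end{Prop}

\begin{proof}
Let $m_-(t)$ and $m_+(t)$ be the minimum and maximum of $v/w$ on $M_t$. The solutions $v-m_-(t_0)w$ and $m_+(t_0)w-v$ are nonnegative at time $t_0$, hence at all later times. So $m_-$ is nondecreasing and $m_+$ is nonincreasing, and they have limits
\[
\min v_0\le\ell_-\le\ell_+\le\max v_0 .
\]
It suffices to prove that $\ell_-=\ell_+$, since linearity is then clear. After replacing $v$ by $v-\ell_-w$, we may assume $\ell_-=0$.

Let $W_j$ be the maximum of $w$ over the times $0\le t\le j$, attained at time $t_j$. Since $w$ is unbounded, $t_j\to\infty$. For large $t$, identify $M_t$ with $\Sigma$ through its graph function $f(t)$. This turns \eqref{EqVar} into an equation on $\Sigma$. As $f$ and $\partial_tf$ tend smoothly to $0$, its coefficients converge smoothly to those of $\partial_t v=L_\Sigma v$. Consider
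\[
w_j(t)=\frac{w(t_j+t)}{W_j},\qquad v_j(t)=\frac{v(t_j+t)}{W_j},\qquad -2\le t\le0 .
\]
We have $0<w_j\le1$, $\max w_j(0)=1$ and $|v_j|\le Cw_j$. By the interior Schauder estimates, a subsequence converges on $\Sigma\times[-1,0]$ to solutions $w_\infty$ and $v_\infty$ of $\partial_tv=L_\Sigma v$. Both are nonnegative, the second because $m_-(t)\to0$.

Since $\max w_\infty(0)=1$, the strong maximum principle gives $w_\infty(0)>0$. Hence $v_j(0)/w_j(0)$ converges uniformly to $v_\infty(0)/w_\infty(0)$, and this quotient has minimum $\ell_-=0$ and maximum $\ell_+$. In particular $v_\infty(0)$ has a zero. The strong maximum principle now gives $v_\infty\equiv0$, so $\ell_+=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

\begin{proof}
\textbf{Step 1, the generic set.}
By Proposition \ref{PropSign}, $\ell$ is a bounded linear functional on $C^{2,\al}(M_0)$ with $\ell(1)=1$. Define
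\[
\cS=\{v_0\in C^{2,\al}(M_0)\mid\|v_0\|=1,\ \ell(v_0)\ne0\}.
\]
This set is open in the unit sphere. It is dense because a unit vector $v_0$ with $\ell(v_0)=0$ is the limit of $(v_0+s)/\|v_0+s\|\in\cS$ as $s\to0^+$.

\smallskip
\noindent\textbf{Step 2, separating the two flows.}
Fix $v_0\in\cS$, let $v$ be the corresponding solution of \eqref{EqVar}, and take $\eta$ from Proposition \ref{PropDrop}. Since $v/w\to\ell(v_0)\neq0$ and $M_t\to\Sigma$, we can fix $t_*>0$ such that $v(t_*)$ has no zero and $\|f(t)\|_{C^{2,\al}}<\eta$ for all $t\ge t_*$.

By Lemma \ref{LmDep}, for small $\eps$ the flow $\widetilde M_t$ exists on $[0,t_*]$, and $\widetilde M_{t_*}$ is the graph over $M_{t_*}$ of $\eps v(t_*)+o(\eps)$. Moreover $\widetilde M_{t_*}\to M_{t_*}$ smoothly as $\eps\to0$. So there is $\eps_0>0$ such that, for all $0<\eps<\eps_0$, the hypersurface $\widetilde M_{t_*}$ is disjoint from $M_{t_*}$ and is a smooth graph over $\Sigma$ with $C^{2,\al}$ norm less than $\eta$.

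\smallskip
\noindent\textbf{Step 3, the entropy.}
Proposition \ref{PropDrop} applies to the flows $M_{t_*+t}$ and $\widetilde M_{t_*+t}$. It gives $T>t_*$ such that $\widetilde M_t$ is smooth up to time $T$ and
\[
\lambda(\widetilde M_T)\le\cF(\Sigma)-\eta\le\lambda(\Sigma)-\eta .\qedhere
\]
\end{proof}

\appendix
\section{The RMCF in graphical form}\label{SApp}

Let $M_t$ be a smooth RMCF, parametrized by its normal motion, so that $\partial_tx=\phi\bn$ and $\partial_t\bn=-\nabla\phi$. The graph $X=x+u\bn$ has velocity $(\phi+\partial_tu)\bn-u\nabla\phi$. Let $\bn_u$ and $H_u$ be its normal and mean curvature, and put $\phi_u=\frac12\langle X,\bn_u\rangle-H_u$. The graphs form an RMCF exactly when $\langle\partial_tX,\bn_u\rangle=\phi_u$, that is, when
\begin{equation}\label{EqGraph}
\partial_tu=\cM(u):=\frac{\phi_u+u\langle\nabla\phi,\bn_u\rangle}{\langle\bn,\bn_u\rangle}-\phi .
\end{equation}
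For small $|u|+|\nabla u|$, this operator has the form
\[
\cM(u)=a^{ij}(x,t,u,\nabla u)\nabla_i\nabla_ju+b(x,t,u,\nabla u),
\]
with smooth coefficients and $a^{ij}$ uniformly positive definite. To first order in $u$ we have $\bn_u=\bn-\nabla u$ and $H_u=H-\Delta u-|A|^2u$, and hence $\phi_u=\phi+L_{M_t}u$. Therefore $\cM(0)=0$, and the linearization of $\cM$ at $0$ is $L_{M_t}$.

\begin{proof}[Proof of Lemma \ref{LmDep}]
Work in the parabolic H\"older spaces over $M_0\times[0,T]$. The map $u\mapsto(\partial_tu-\cM(u),u(0))$ is $C^1$ from a neighborhood of $0$ in $C^{2+\al,1+\al/2}$ to $C^{\al,\al/2}\times C^{2,\al}(M_0)$, and it sends $0$ to $0$. Its derivative at $0$ is $v\mapsto(\partial_tv-L_{M_t}v,v(0))$, which is an isomorphism by linear Schauder theory. The inverse function theorem gives a solution $u$ of \eqref{EqGraph} depending in a $C^1$ way on $u_0$, with derivative $u_0\mapsto v$ at $0$. This proves existence and the two displayed estimates.

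Interior Schauder estimates for the differentiated equation show that $u$ is smooth for $t>0$. They also bound $u(T)$ in every $C^k$, uniformly for small $u_0$. By interpolation, $u(T)\to0$ smoothly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LmReg}]
Take $M_t=\Sigma$, and choose $\dt$ so small that \eqref{EqGraph} is uniformly parabolic for $|u|+|\nabla u|\le2\dt$. The $C^2$ bound and the equation bound $\partial_tu$. By interpolation, $\nabla u$ is Lipschitz in space and $\frac12$-H\"older in time, with uniform constants. So $a^{ij}$ and $b$, viewed as functions of $(x,t)$, are bounded in $C^{\al,\al/2}$.

Interior Schauder estimates, applied to \eqref{EqGraph} and then to its derivatives, bound all derivatives of $u$ for $\min\{1,T/2\}\le t<T$. For $t\ge1$ the bounds depend only on $\Sigma$ and the order. In particular $u(t)$ converges smoothly as $t\to T$, and short time existence continues the flow.
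\end{proof}

\end{document}
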